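\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\euf}[1]{\langle #1\rangle}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
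\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{Rigid quiver Grassmannians and Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quiver Grassmannians of a rigid complex representation are smooth projective varieties. We determine the connected acyclic quivers for which all of them have finitely generated Cox rings. These are the Dynkin quivers, the extended Dynkin quivers and the quivers with two vertices.

For these quivers we prove that the varieties are of Fano type, using a count of jets of homomorphisms and reflection functors in families. For every other quiver we construct a rigid quiver Grassmannian whose pseudoeffective cone is not rational polyhedral.
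\end{abstract}
\maketitle

The sections of all line bundles on an ordinary Grassmannian form a ring, and the Pl\"ucker coordinates generate it. The corresponding ring of a smooth projective variety with finitely generated Picard group is its Cox ring. Hu and Keel \cite{HK} showed that this ring is finitely generated exactly when the variety is a Mori dream space. The cones of nef and of effective divisors are then rational polyhedral, and one can run the minimal model program for every divisor. By Birkar, Cascini, Hacon and McKernan \cite{BCHM}, varieties of Fano type are Mori dream spaces.

A quiver Grassmannian parametrises the subrepresentations of a given dimension vector in a representation $M$ of a quiver \cite{Sch92}. For cluster algebras the important case is that $M$ is rigid, and then the variety resembles an ordinary Grassmannian in many ways. It is smooth and irreducible \cite{CR,Wolf}. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} proved that its integral cohomology is algebraic and that it has polynomial point count, and they conjectured that it has a cell decomposition. This raises the question whether rigid quiver Grassmannians are Mori dream spaces. To our knowledge it has not been decided, even for Dynkin quivers.

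Some cases are known. If $M$ is injective, the Grassmannians are moduli spaces of framed representations by Reineke \cite{Rei}. Braun, Greb, Langlois and Moraga \cite{BGLM} proved that moduli spaces of semistable representations of acyclic quivers are of Fano type. Ito \cite{Ito} proved the same for the Quot schemes of trivial bundles on the projective line, which are rigid quiver Grassmannians for the Kronecker quiver. In general, however, a rigid quiver Grassmannian comes as the quotient of an open subset of a vector space by a parabolic group, and invariant theory gives no finiteness.

We determine all connected acyclic quivers $Q$ for which the answer is positive. If $Q$ is Dynkin, is extended Dynkin or has two vertices, then every rigid quiver Grassmannian is of Fano type. For every other $Q$ there is one whose pseudoeffective cone is not rational polyhedral. This is Theorem \ref{thm:main}.

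The first part of the paper treats Dynkin and extended Dynkin quivers. We write the anticanonical bundle as a product of two determinant bundles. Their natural sections vanish where certain extension groups are non-zero, and a count of jets shows that the Tits form controls the singularities of these loci. Next we apply reflection functors in families, in the manner of Wolf \cite{Wolf}, to present certain Grassmannians as quotients by reductive groups. This settles the case of two vertices.

In the last part we use the same functors for the opposite purpose. Determinantal Calabi--Yau varieties are Grassmannians of non-rigid representations of generalised Kronecker quivers, and their cones of divisors are known to have irrational boundary \cite{HT,Wang,HSY}. After many reflections, a family of them can be identified, away from codimension two in each fibre, with an open subset of a single rigid quiver Grassmannian.

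\section{Geometric setup}

We work over $\C$, and varieties are irreducible. Let $Q$ be a finite connected quiver without oriented cycles. We denote its Euler form by
\[ \euf{d,e}=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha\colon i\to j}d_ie_j \]
and its Tits form by $q(d)=\euf{d,d}$. The quiver is \textbf{tame} if it is Dynkin or extended Dynkin, that is, if $q\ge0$, and \textbf{wild} otherwise. In the extended Dynkin case the zeros of $q$ are the multiples of the minimal imaginary root $\delta$. Let $\Rep(d)$ be the vector space of representations of dimension vector $d$, with its action of $\GL_d$. We write $K_m$ for the quiver with $m$ arrows from a vertex $1$ to a vertex $2$.

For two representations $U$ and $V$, the linear map
\[ \partial_{U,V}\colon\bigoplus_i\Hom(U_i,V_i)\to\bigoplus_{\alpha\colon i\to j}\Hom(U_i,V_j),\qquad
(\varphi_i)\mapsto(V_\alpha\varphi_i-\varphi_jU_\alpha), \]
has kernel $\Hom(U,V)$ and cokernel $\Ext(U,V):=\Ext^1(U,V)$. A \textbf{family} over a scheme is a representation of $Q$ in vector bundles. For two families we define the sheaves $\Hom(\cU,\cV)$ and $\Ext(\cU,\cV)$ as the kernel and cokernel of $\partial_{\cU,\cV}$. We also put
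\[ L(\cU,\cV):=\det(\text{source of }\partial_{\cU,\cV})\otimes\det(\text{target of }\partial_{\cU,\cV})^{-1}. \]
A representation is regarded as a constant family when necessary.

A representation $M$ is \textbf{rigid} if $\Ext(M,M)=0$, and \textbf{exceptional} if it is also indecomposable. Let $\dv M=d=e+f$, and let $\Gr_e(M)$ be the scheme of subrepresentations of dimension vector $e$. It carries a tautological sequence $0\to\cU\to M\to\cV\to0$. If $M$ is rigid and $\Gr_e(M)$ is non-empty, we call it a \textbf{rigid quiver Grassmannian}. Vector space duality gives $\Gr_e(M)\cong\Gr_f(DM)$, where $DM$ is a representation of $Q^{op}$.

Since the path algebra is hereditary, a rigid representation $M$ satisfies
\begin{equation}\label{eq:ext}
\Ext(U,V)=0\quad\text{for every subrepresentation $U$ and every quotient $V$ of $M$.}
\end{equation}
The following is known, see \cite{CR}, \cite[Section 4]{Wolf} and \cite{CEFR}.

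\begin{proposition}\label{prop:basic}
A rigid quiver Grassmannian $X=\Gr_e(M)$ is a smooth projective variety of dimension $\euf{e,f}$, with tangent bundle $\Hom(\cU,\cV)$. In particular, $\omega_X^{-1}\cong L(\cU,\cV)$.
\end{proposition}

\begin{lemma}\label{lem:smooth}
Let $X=\Gr_e(M)$ be a rigid quiver Grassmannian, and let $\Fr\to X$ be the principal $\GL_e\times\GL_f$-bundle of bases of $\cU$ and $\cV$. Then the natural morphism $\Fr\to\Rep(e)\times\Rep(f)$ is smooth. In particular, a general pair $(U,V)\in\Rep(e)\times\Rep(f)$ fits into an exact sequence $0\to U\to M\to V\to0$.
\end{lemma}
\begin{proof}
Identify $\GL_d$ with the variety of bases of $M$. The orbit map $\GL_d\to\Rep(d)$ is smooth because the orbit is open. Let $\Fr'$ be the preimage of the linear space of block triangular representations. This space projects onto $\Rep(e)\times\Rep(f)$, so $\Fr'\to\Rep(e)\times\Rep(f)$ is smooth. This morphism factors through $\Fr'\to\Fr$, which is smooth and surjective.
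\end{proof}

We now recall some birational geometry, for which we refer to \cite{KM}. Let $X$ be a smooth variety and $\fa$ a non-zero ideal sheaf. For a prime divisor $E$ on a smooth birational model $X'\to X$, put $A(E)=1+\ord_EK_{X'/X}$. The pair $(X,\fa)$ is \textbf{log canonical} (lc) if $A(E)\ge\ord_E\fa$ for all $E$, and \textbf{Kawamata log terminal} (klt) if all these inequalities are strict. The \textbf{lc centres} of an lc pair are the images in $X$ of the divisors for which equality holds. There are finitely many of them. The same definitions apply to an effective $\Q$-divisor in place of $\fa$.

All of this can be read off from one log resolution. Hence both properties, and the lc centres, are compatible with smooth pullback. Both properties also pass to a general fibre of a morphism. We will use the following criterion.

\begin{theorem}[\cite{Mus,ELM}]\label{thm:jets}
For $n\ge1$ let $Z_n$ be the set of $\C[s]/(s^n)$-valued points of $X$ on which $\fa$ vanishes. If $Z_n$ has codimension at least $n$ in the variety of all $\C[s]/(s^n)$-valued points for every $n$, then $(X,\fa)$ is lc. If the codimension is always greater than $n$, then $(X,\fa)$ is klt.
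\end{theorem}

A smooth projective variety $X$ is \textbf{of Fano type} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. Such a variety is a Mori dream space by \cite[Corollary 1.3.2]{BCHM}. The \textbf{pseudoeffective cone} $\overline{\mathrm{Eff}}(X)\subset N^1(X)_\R$ is the closed convex cone spanned by the effective divisors. For a Mori dream space it is rational polyhedral \cite{HK}.

\section{Jets of homomorphisms}

Let $Q$ be tame. Fix a dimension vector $e$ and put $r=\dim\Rep(e)$. For $U,U'\in\Rep(e)$ the map $\partial_{U,U'}$ is a matrix with $r$ rows and $r+q(e)$ columns. Let $\fa$ be the ideal on $\Rep(e)\times\Rep(e)$ generated by its minors of size $r$. It is the zeroth Fitting ideal of the sheaf with fibres $\Ext(U,U')$.

The stratification in the next proof is analogous to the one used by Hua \cite{Hua} to count representations with an automorphism.

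\begin{proposition}\label{prop:lc}
The ideal $\fa$ is non-zero, and the pair $(\Rep(e)\times\Rep(e),\fa)$ is lc. Suppose moreover that $\Rep(e)$ has an open orbit $O$ whose members have no non-zero quotient $V$ with $q(\dv V)=0$. Then the pair is klt on $\Rep(e)\times O$.
\end{proposition}
\begin{proof}
Let $R=\C[s]/(s^n)$. The $R$-valued points $(U,U')$ form a complex vector space of dimension $2nr$. Let $W$ be the set of triples $(U,U',\varphi)$, where $\varphi=(\varphi_i)\in\prod_i\End_R(R^{e_i})$ satisfies $U'_\alpha\varphi_i=\varphi_jU_\alpha$ for all $\alpha\colon i\to j$.

We stratify $W$ by the Smith normal forms of the $\varphi_i$. Each $\varphi_i$ is equivalent to a diagonal matrix with entries $s^\lambda$, where $0\le\lambda\le n$. For $1\le l\le n$ let $k^l_i$ be the number of exponents which are at least $l$. This defines dimension vectors $k^1,\dots,k^n$. For vertices $i$ and $j$ consider the $\C$-linear map
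\[ \Hom_R(R^{e_i},R^{e_j})^2\to\Hom_R(R^{e_i},R^{e_j}),\qquad(x,y)\mapsto x\varphi_i-\varphi_jy. \]
Using the diagonal forms, we see that its cokernel has dimension
\[ \sum_{\lambda,\mu}\min(\lambda,\mu)=\sum_lk^l_ik^l_j, \]
where $\lambda$ and $\mu$ run through the exponents of $\varphi_i$ and $\varphi_j$. For $i=j$ this number is the codimension of the equivalence class of $\varphi_i$. For an arrow $i\to j$ it shows that the solutions $(U'_\alpha,U_\alpha)$ form a space of dimension $ne_ie_j+\sum_lk^l_ik^l_j$. Adding up, the stratum has dimension
\begin{equation}\label{eq:stratum}
2nr+nq(e)-\sum_{l=1}^nq(k^l).
\end{equation}
In particular, $\dim W\le2nr+nq(e)$.

Now suppose that $\fa$ vanishes on $(U,U')$. The exponents in the Smith normal form of $\partial_{U,U'}\colon R^{r+q(e)}\to R^r$ then add up to at least $n$. So the kernel, which is the fibre of $W$ over $(U,U')$, has dimension at least $nq(e)+n$. Therefore $\dim Z_n\le2nr-n$. The case $n=1$ shows that $\fa\neq0$, and Theorem \ref{thm:jets} gives the first claim.

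For the second claim consider a triple in $W$ over $Z_n$ such that the reduction $\bar U'$ modulo $s$ lies in $O$. We have $\Ext(\bar U,\bar U')\ne0$, and $\bar U'$ is rigid. Hence $\bar\varphi$ is not an isomorphism. Its cokernel is a non-zero quotient of $\bar U'$ of dimension vector $k^1$, so $q(k^1)\ge1$. By \eqref{eq:stratum} the estimate improves by one.
\end{proof}

Passing to general fibres of the two projections, we get the form in which we will use this.

\begin{corollary}\label{cor:lc}
Let $Q$ be tame.
\begin{enumerate}
\item For general $U^0\in\Rep(e)$, the zeroth Fitting ideal of $\Ext(U^0,-)$ defines an lc pair on $\Rep(e)$.
\item Let $V^0\in\Rep(f)$ be rigid, with no non-zero quotient $V$ such that $q(\dv V)=0$. Then the zeroth Fitting ideal of $\Ext(-,V^0)$ defines a klt pair on $\Rep(f)$.
\end{enumerate}
\end{corollary}

\section{Tame case}

We need two facts about canonical decompositions for an extended Dynkin quiver \cite{Kac}. A general representation of dimension vector $n\delta$ is a direct sum of $n$ representations of dimension vector $\delta$. A general representation of any dimension vector is either rigid or has a direct summand of dimension vector $\delta$.

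\begin{lemma}\label{lem:oneside}
A rigid representation $M$ of an extended Dynkin quiver cannot have both a non-zero subrepresentation and a non-zero quotient with dimension vectors in $\Z\delta$.
\end{lemma}
\begin{proof}
Assume that it has both. By Lemma \ref{lem:smooth} and the first fact above, it has a subrepresentation and a quotient of dimension vector $\delta$. By Lemma \ref{lem:smooth} again, a general $N\in\Rep(\delta)$ is both a subrepresentation and a quotient of $M$. Then $\Ext(N,N)=0$ by \eqref{eq:ext}, which contradicts $q(\delta)=0$.
\end{proof}

\begin{theorem}\label{thm:tame}
If $Q$ is tame, then every rigid quiver Grassmannian $X=\Gr_e(M)$ is of Fano type.
\end{theorem}
\begin{proof}
We may assume that $\dim X>0$. By Lemma \ref{lem:oneside} and duality, we may also assume that $M$ has no non-zero quotient $V$ with $q(\dv V)=0$. Choose an exact sequence $0\to U^0\to M\to V^0\to0$ with $(U^0,V^0)$ general. Then $V^0$ has no such quotient either, and so it is rigid. Thus both parts of Corollary \ref{cor:lc} apply. Let $X^\circ\subset X$ be the non-empty open set of those $U$ with $M/U\cong V^0$.

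First we construct an anticanonical divisor. Put $L_1=L(U^0,\cV)$ and $L_2=L(\cU,V^0)$. The formula for the determinant of a tensor product gives
\[ \omega_X^{-1}\cong L(\cU,\cV)\cong L_1\otimes L_2. \]
By \eqref{eq:ext}, the sheaves $\Hom(U^0,\cV)$ and $\Hom(\cU,V^0)$ are vector bundles with determinants $L_1$ and $L_2$. Again by \eqref{eq:ext}, the snake lemma gives exact sequences
\begin{gather*}
\Hom(U^0,M)\otimes\cO_X\to\Hom(U^0,\cV)\to\Ext(U^0,\cU)\to0,\\
\Hom(M,V^0)\otimes\cO_X\to\Hom(\cU,V^0)\to\Ext(\cV,V^0)\to0.
\end{gather*}
The maximal minors of the two maps on the left span linear systems in $|L_1|$ and $|L_2|$. Their base ideals $\fa_1$ and $\fa_2$ are the zeroth Fitting ideals of $\Ext(U^0,\cU)$ and $\Ext(\cV,V^0)$.

Fitting ideals commute with base change. So on $\Fr$ the pullbacks of $\fa_1$ and $\fa_2$ agree with the pullbacks of the two ideals of Corollary \ref{cor:lc}. A product of log resolutions shows that the product of those two ideals defines an lc pair on $\Rep(e)\times\Rep(f)$. Since the second pair is klt, all its lc centres have the form $C\times\Rep(f)$. By Lemma \ref{lem:smooth}, the pullback to $\Fr$ is lc, and each of its lc centres dominates $\Rep(f)$. It follows that $(X,\fa_1\fa_2)$ is lc and that all its lc centres meet $X^\circ$.

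Let $\Delta_i$ be one half of the sum of two general members of the $i$-th linear system. By Bertini's theorem on a log resolution, $(X,\Delta_1+\Delta_2)$ is lc and has the same lc centres as $(X,\fa_1\fa_2)$. Moreover, $\Delta_1+\Delta_2\sim_\Q-K_X$. Choose a finite non-empty set $S\subset X^\circ$ which meets every lc centre.

Next we split off an ample divisor from $L_2$. On $X^\circ$ the second linear system has no base points. It defines the morphism
\[ \gamma\colon U\mapsto\Hom(M/U,V^0)\subset\Hom(M,V^0) \]
to an ordinary Grassmannian in its Pl\"ucker embedding. Since $M/U\cong V^0$, we recover $U$ as the common kernel of the maps in $\gamma(U)$. Taking the common kernel is a morphism on the locus where this kernel has dimension vector $e$. Hence $\gamma$ is a homeomorphism onto its image.

Let $H$ be a general very ample divisor on $X$. It is reduced, it avoids $S$, and $H\cap X^\circ$ is dense in it. The closure of $\gamma(H\cap X^\circ)$ does not meet $\gamma(S)$. So there is a form of some degree $l$ in the Pl\"ucker coordinates which vanishes on the first set and at no point of the second. Its pullback is a section of $L_2^{\otimes l}$ on $X$. This shows that
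\[ l\Delta_2\sim_\Q H+E, \]
where $E$ is effective and avoids $S$. In particular, $E$ contains no lc centre.

For small rational $\eta>0$ the divisor $\Delta'=\Delta_1+(1-l\eta)\Delta_2+\eta E$ is therefore effective, and $(X,\Delta')$ is lc. We have $\Delta'\sim_\Q-K_X-\eta H$. Since $X$ is smooth, $(X,(1-\varepsilon)\Delta')$ is klt for rational $0<\varepsilon<1$. Finally,
\[ -K_X-(1-\varepsilon)\Delta'\sim_\Q(1-\varepsilon)\eta H-\varepsilon K_X \]
is ample for small $\varepsilon$.
\end{proof}

\section{Reflection functors in families}

Now $Q$ is arbitrary again. Let $a$ be a sink, and let $\sigma_aQ$ be the quiver obtained by reversing the arrows at $a$. We call a family $\cV$ of representations of $Q$ \textbf{reflectable at $a$} if $\bigoplus_{j\to a}\cV_j\to\cV_a$ is surjective. We call a family of representations of $\sigma_aQ$ reflectable at $a$ if $\cV_a\to\bigoplus_{j\to a}\cV_j$ is injective on every fibre. Both conditions are open. They say that no fibre has the simple representation $S_a$ as a direct summand.

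The reflection functors $S_a^+$ and $S_a^-$ of \cite{BGP} replace $\cV_a$ by the kernel of the first map and by the cokernel of the second map, respectively. Wolf \cite[Section 5]{Wolf} used them to identify open parts of quiver flag varieties. We need the same observation for arbitrary families.

\begin{lemma}\label{lem:reflect}
Over any scheme, $S_a^+$ and $S_a^-$ are mutually inverse equivalences between the families of $Q$ and of $\sigma_aQ$ which are reflectable at $a$. They commute with base change and preserve short exact sequences of such families.
\end{lemma}
\begin{proof}
The kernel of a surjection of vector bundles is a subbundle, its formation commutes with base change, and the quotient by it gives back the surjection. The same holds dually. Exactness follows from the snake lemma.
\end{proof}

We combine this with the following special case of \cite[Theorem 6]{BGLM} and \cite[Corollary 5.3]{GOST}.

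\begin{theorem}\label{thm:quot}
Let a reductive group act linearly on a vector space. Suppose that an invariant open subset has a good quotient which is a smooth projective variety. Then this quotient is of Fano type.
\end{theorem}

\begin{theorem}\label{thm:slice}
Let $M$ be rigid. Suppose that a sequence of reflections at sinks takes $M$ to a projective representation and annihilates no indecomposable summand of $M$. Then every non-empty $\Gr_e(M)$ is of Fano type.
\end{theorem}
\begin{proof}
Let $\cH_f(M)$ be the stack of pairs consisting of a family $\cV$ of dimension vector $f$ and a morphism $\psi\colon M\to\cV$. Then $\Gr_e(M)$ is the open substack where $\psi$ is surjective. Call a pair $(V,\psi)$ minimal if the composition of $\psi$ with every non-zero split epimorphism is non-zero. Surjections are minimal.

Let $a$ be a sink at which $M$ is reflectable, so that $\Hom(M,S_a)=0$. If $(V,\psi)$ is minimal, then $V$ has no summand $S_a$ and is reflectable. The pair $(S_a^+V,S_a^+\psi)$ is again minimal, since $S_a^+$ is an equivalence. Let $f'$ be the dimension vector of $S_a^+V$. By Lemma \ref{lem:reflect}, every open substack of $\cH_f(M)$ consisting of minimal pairs is isomorphic to an open substack of $\cH_{f'}(S_a^+M)$ consisting of minimal pairs.

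By induction, $\Gr_e(M)$ is an open substack of $\cH_g(P)$ for some dimension vector $g$ and some projective representation $P=\bigoplus P_i^{n_i}$ of a reflected quiver. This stack is the quotient of the vector space $\Rep(g)\oplus\bigoplus_i(\C^{g_i})^{n_i}$ by $\GL_g$. So an invariant open subset of this vector space is a principal $\GL_g$-bundle over $\Gr_e(M)$, and Theorem \ref{thm:quot} applies.
\end{proof}

\begin{corollary}\label{cor:two}
A rigid quiver Grassmannian $\Gr_e(M)$ is of Fano type in each of the following cases.
\begin{enumerate}
\item $M$ is indecomposable and is preprojective or preinjective.
\item $Q$ has two vertices.
\end{enumerate}
\end{corollary}
\begin{proof}
The first case follows from the theorem and duality. In the second we may assume that $Q=K_m$ with $m\ge2$. Let $E_0,E_1,\dots$ be the indecomposable preprojective representations in order of increasing dimension. Up to duality, every rigid representation has the form $E_j^b\oplus E_{j+1}^c$. After $j$ reflections it becomes the projective representation $E_0^b\oplus E_1^c$.
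\end{proof}

\section{Determinantal varieties}

Fix $m\ge4$. Let $t(x_1,x_2,x_3)$ be a trilinear form on three copies of $\C^m$, with projective spaces $\PP_1,\PP_2,\PP_3$. For $i\ne j$ let $Y_{ij}\subset\PP_i\times\PP_j$ be the locus of those $(x_i,x_j)$ for which $t$ vanishes identically in the remaining variable. It is cut out by $m$ equations of bidegree $(1,1)$. Denote by $t(x_i)$ the bilinear form obtained by inserting $x_i$.

\begin{definition}
The form $t$ is \textbf{good} if, for all $i\ne j$, the scheme $Y_{ij}$ is a smooth variety of dimension $m-2$ in which the locus where $t(x_i)$ has corank at least two has codimension at least two. For good $t$ let $Y^\circ(t)\subset Y_{12}$ be the open set where $t(x_1)$ and $t(x_2)$ both have corank one.
\end{definition}

The good forms make up an open set which is invariant under changes of bases. It is non-empty by Bertini's theorem. Indeed, for general $t$ the locus of corank $c$ in $\PP_i$ is empty or of codimension $c^2$, so its preimage in $Y_{ij}$ has codimension at least $c^2-c$.

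The birational geometry of these Calabi--Yau varieties is well known \cite{HT,Wang,HSY}, and for $m=4$ it goes back to Cayley. We include a proof of the part we need. Let $\Lambda=\Z D_1\oplus\Z D_2$, and define $D_j\in\Lambda$ for all $j\in\Z$ by
\[ D_{j-1}+D_{j+1}=(m-1)D_j. \]
There is a symmetric bilinear form $\beta$ on $\Lambda$ with $\beta(D_j,D_j)=2$ and $\beta(D_j,D_{j+1})=m-1$ for all $j$, since the recursion preserves these values. We map $\Lambda$ to $\Pic Y_{12}$ by sending $D_1$ and $D_2$ to the two hyperplane classes.

\begin{lemma}\label{lem:cy}
Let $t$ be good and $j\in\Z$. Then $D_j$ is effective on $Y_{12}$. Moreover, there is a complete curve $\Gamma_j\subset Y^\circ(t)$ which has non-negative intersection with every effective divisor on $Y^\circ(t)$ and satisfies
\[ D\cdot\Gamma_j=\tfrac m2\,\beta(D,D_j)\qquad\text{for all }D\in\Lambda. \]
\end{lemma}
\begin{proof}
Write $H_i$ for the hyperplane class of $\PP_i$, with indices modulo $3$. Let $Z_i^\circ\subset\PP_i$ be the locus where $t(x_i)$ has corank one. It is an open subset of both $Y_{i-1,i}$ and $Y_{i,i+1}$, with complements of codimension at least two. On $Z_i^\circ$ the form $t(x_i)$ gives an exact sequence
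\[ 0\to\cO(-H_{i-1})\to\cO^m\to\cO(H_i)^m\to\cO(H_i+H_{i+1})\to0. \]
Taking determinants, we get $H_{i-1}+H_{i+1}=(m-1)H_i$.

Composing these identifications for consecutive integers $i$, we obtain a birational map $Y_{12}\dashrightarrow Y_{j,j+1}$ which is an isomorphism in codimension one. It takes $D_j$ and $D_{j+1}$ to $H_j$ and $H_{j+1}$. In particular, $D_j$ is effective.

Let $\Gamma_j\subset Y_{j,j+1}$ be the intersection of the preimages of $m-3$ general hyperplanes of $\PP_j$. It avoids any given closed subset of codimension two, so we may regard it as a curve in $Y^\circ(t)$. It has non-negative intersection with effective divisors because $H_j$ is base point free. On $Y_{j,j+1}$ we have $H_j^{m-2}=m$ and $H_j^{m-3}H_{j+1}=\binom m2$. This proves the formula for the basis $D_j,D_{j+1}$ of $\Lambda$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $(t_b)_{b\in B}$ be an algebraic family of good forms over a smooth affine variety $B$. Let $Y\to B$ be the smooth family with fibres $Y^\circ(t_b)$. If a smooth projective variety $X$ has an open subset isomorphic to $Y$, then $\overline{\mathrm{Eff}}(X)$ is not rational polyhedral.
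\end{proposition}
\begin{proof}
Extend the two hyperplane bundles from $Y$ to $X$. This gives a rational linear map $\iota\colon\Lambda_\R\to N^1(X)_\R$. Let $F\subset N^1(X)_\R$ be the subspace spanned by the prime divisors in $X\setminus Y$, and put
\[ \Sigma=\iota^{-1}\bigl(\overline{\mathrm{Eff}}(X)+F\bigr). \]
Assume that $\overline{\mathrm{Eff}}(X)$ is rational polyhedral. Then so is $\Sigma$, and in particular $\Sigma$ is closed.

Let $\bar Y\to B$ be the smooth projective family with fibres $Y_{12}$. By Lemma \ref{lem:cy}, the line bundle $D_j$ has a non-zero section on each fibre. By generic base change, and since $B$ is affine, it has a non-zero section on $\bar Y$. Restrict its divisor to $Y$ and take the closure in $X$. This shows that $D_j\in\Sigma$ for all $j$.

There are only countably many numerical classes of effective divisors on $X$. Choose a representative of each, and choose $b\in B$ such that none of them contains $Y^\circ(t_b)$. The curves $\Gamma_j\subset Y^\circ(t_b)$ are then non-negative on $\overline{\mathrm{Eff}}(X)$, and they vanish on $F$. Hence $\beta(D,D_j)\ge0$ for all $D\in\Sigma$ and all $j$.

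We have $D_j=\lambda^jv_++\lambda^{-j}v_-$, where $\lambda>1$ satisfies $\lambda+\lambda^{-1}=m-1$. From $\beta(D_j,D_j)=2$ we get $\beta(v_\pm,v_\pm)=0$ and $\beta(v_+,v_-)=1$. Letting $j\to\pm\infty$, we find that $v_\pm\in\Sigma$ and that $\beta(-,v_\pm)\ge0$ on $\Sigma$. So $\Sigma$ is the cone spanned by $v_+$ and $v_-$. But $(m-1)^2-4$ is not a square, and therefore the isotropic lines of $\beta$ are irrational. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:kronecker}
A trilinear form is the same as a representation $N$ of $K_m$ of dimension vector $(m,m)$. Here $x_1\in N_1$ and $x_2\in N_2^*$, and $x_3$ is a linear combination of arrows. We call $N$ good if the form is. Sending $(x_1,x_2)$ to $U=(\C x_1,\ker x_2)$ identifies $Y_{12}$ with $\Gr_{(1,m-1)}(N)$.

If $U\in Y^\circ(N)$, then $U$ has simple top and $N/U$ has simple socle. So both are indecomposable. The Tits form takes the value $2-m<0$ on both dimension vectors. Hence $U$, $N/U$ and $N$ are regular.
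\end{remark}

\section{Wild case}

For an exceptional representation $P$, let $P^\perp$ be the category of all $W$ with $\Hom(P,W)=0=\Ext(P,W)$. We write $\tau$ for the Auslander--Reiten translation and $\Phi$ for the Coxeter transformation, so that $\euf{u,\Phi w}=-\euf{w,u}$. We use the following standard results.

\begin{enumerate}
\item[(P1)] There is an acyclic quiver $Q'$ with one vertex less than $Q$ and an exact equivalence $\rep Q'\to P^\perp$ which preserves extension groups \cite{GL,Sch91}. Being exact, it is given by tensoring with a bimodule which is projective over $\C Q'$. So it can be applied to families.
\item[(P2)] Let $Q$ be wild with at least three vertices. Then it has a quasi-simple regular exceptional representation. A regular exceptional representation $P$ is quasi-simple if and only if $Q'$ is connected, and in this case $Q'$ is wild \cite{Ringel,Strauss,Kerner}. Here quasi-simple means that the almost split sequence ending in $P$ has indecomposable middle term.
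\item[(P3)] Let $Q$ have three vertices, let $P_0$ be exceptional and let $E\in P_0^\perp$ be exceptional. Then there is an exceptional $P$ such that $E$ and $P_0$ lie in $P^\perp$ and give a basis of its Grothendieck group \cite{CB}.
\end{enumerate}

Recall also that, by Zariski's main theorem, an injective morphism between smooth complex varieties of the same dimension is an open immersion.

\begin{lemma}\label{lem:perp}
In the situation of \textup{(P1)}, every rigid quiver Grassmannian of $Q'$ is isomorphic to one of $Q$.
\end{lemma}
\begin{proof}
The equivalence takes a rigid representation $M'$ to a rigid representation $M$ and induces an injective morphism $\Gr_{e'}(M')\to\Gr_e(M)$. It preserves the Euler form, so both varieties have the same dimension by Proposition \ref{prop:basic}. The morphism is thus an open immersion of projective varieties, and hence an isomorphism.
\end{proof}

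\begin{lemma}\label{lem:P}
Let $Q$ be wild with three vertices. Then there is an almost split sequence
\[ 0\to\tau P\to T\to P\to0 \]
with $P$ exceptional, such that $P^\perp\simeq\rep K_m$ with $m\ge4$, and $T$ is a regular object of $P^\perp$.
\end{lemma}
\begin{proof}
Let $P$ be any non-projective exceptional representation. Applying $\Hom(P,-)$ to the almost split sequence shows that $T\in P^\perp$. The Auslander--Reiten formulas give
\begin{equation}\label{eq:tauP}
\Hom(W,\tau P)=0=\Ext(W,\tau P)\qquad\text{for }W\in P^\perp.
\end{equation}
Put $p=\dv P$ and $x=\dv T=p+\Phi p$. Then $\euf{w,p}=\euf{w,x}$ for $w\in K_0(P^\perp)$.

We first show that $m$ can be made arbitrarily large. By (P2) there is a regular exceptional $P_0$ with $P_0^\perp\simeq\rep K_{m_0}$ and $m_0\ge3$. Let $E_0,E_1,\dots$ be the indecomposable preprojective objects of $P_0^\perp$. The integers $u_j=\euf{\dv E_j,p_0}=\euf{\dv E_j,x_0}$ satisfy $u_{j-1}+u_{j+1}=m_0u_j$. They are not all zero, since $x_0\ne0$ and the Euler form of $K_{m_0}$ is non-degenerate. A bounded solution of this recursion tends to zero, so a bounded integral solution vanishes. Hence the $u_j$ are unbounded. Apply (P3) to $E_j$ and $P_0$. We get $P^\perp\simeq\rep K_m$, and comparing the discriminants of the Tits form gives $m=|u_j|$.

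If $P$ is preprojective or preinjective, then $P^\perp$ is derived equivalent to the category of representations of a full subquiver of $Q$. So $P$ is regular for large $m$. Then $T$ is indecomposable by (P2).

Let $\Phi'$ be the Coxeter transformation of $P^\perp$. Its trace is $m^2-2$. For $w\in K_0(P^\perp)$ we have
\[ \Phi w=\Phi'w+\euf{w,x}(x-p), \]
as one checks by pairing both sides on the left with $p$ and with $K_0(P^\perp)$. Together with $\Phi p=x-p$ this gives $\tr\Phi=m^2-3+q(x)$. So $q(x)<0$ for large $m$, and then $T$ is regular in $P^\perp$.
\end{proof}

Fix such a sequence and identify $\cW=P^\perp$ with $\rep K_m$. The words regular, preprojective and preinjective now refer to $\cW$. Let $C$ be the Auslander--Reiten translation of $\cW$. It is the composition of two reflection functors. So by Lemma \ref{lem:reflect} it is an exact autoequivalence on families of regular representations.

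The transformation $\Phi'$ has positive eigenvectors $y^\pm$ with eigenvalues $\rho^{\pm1}$, where $\rho>1$. The Tits form vanishes on $y^\pm$ and is negative on the open cone between them. This open cone contains the dimension vectors of all non-zero regular representations. Moreover, $\euf{\dv K,y^+}>0$ whenever $K\ne0$ has no preinjective summand.

The next lemma is a uniform version of results of Kerner and Lukas, see \cite{Kerner}.

\begin{lemma}\label{lem:far}
Let $v$ be a dimension vector with $q(v)<0$, and let $c$ be an integer. For all sufficiently large $k$, every regular representation $V$ of dimension vector $v$ has the following properties.
\begin{enumerate}
\item $\Ext(W,C^kV)=0$ for all regular $W$ with $\dv W\le x$.
\item The non-injective maps have codimension greater than $c$ in $\Hom(T,C^kV)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Ext(W,C^kV)\ne0$, then there is a non-zero map $C^kV\to CW$. Its image $Z$ is regular, and $\dv Z$ lies in a finite set which does not depend on $k$, $V$ or $W$. Since $C^{-1}$ is right exact, $C^{-k}Z$ is a quotient of $V$. But the entries of $\Phi'^{-k}\dv Z$ tend to infinity with $k$. This proves (1).

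A non-injective map vanishes on a simple subobject $S\subset T$. Let $T/K$ be the quotient of $T/S$ by its preinjective part. It is regular, and the maps vanishing on $S$ form the subspace $\Hom(T/K,C^kV)$. By (1) this subspace has codimension $\euf{\dv K,\Phi'^kv}$. As $K$ is a non-zero subobject of $T$, it has no preinjective summand. So this number tends to infinity with $k$. There are finitely many possibilities for $\dv K$, and the family of all $S$ does not depend on $k$. This proves (2).
\end{proof}

Put
\[ n=\Phi'^k(m,m),\qquad e'=\Phi'^k(1,m-1),\qquad f'=\Phi'^k(m-1,1). \]
We choose $k$ so large that Lemma \ref{lem:far} holds with $c=m-2$ for the three vectors $(m,m)$, $(1,m-1)$ and $(m-1,1)$. The symmetrised Euler form of $n$ and $x$ tends to $-\infty$ with $k$, while $q(n)$ is constant. So we may also assume that $n-x$ is positive and that $q(n-x)>0$. Then there is a rigid $M'\in\cW$ of dimension vector $n-x$, see \cite{Kac}.

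Let $\Xi=\Ext(M',T)$ and $h=\dim\Xi$, and form the universal extension
\[ 0\to T\otimes\Xi^*\to\tilde M\to M'\to0. \]
A line $\xi\in\PP(\Xi)$ has an annihilator $\xi^\perp\subset\Xi^*$. The representation $N_\xi=\tilde M/(T\otimes\xi^\perp)$ is the corresponding extension of $M'$ by $T$.

\begin{lemma}\label{lem:B}
There is a non-empty open set $B\subset\PP(\Xi)$ such that every $\xi\in B$ has the following properties.
\begin{enumerate}
\item $N_\xi$ is regular and $C^{-k}N_\xi$ is good.
\item For every $U\in Y^\circ(C^{-k}N_\xi)$ we have $C^kU\cap T=0$ inside $N_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:reflect} and Remark \ref{rem:kronecker}, the representations $N$ with property (1) form a non-empty invariant open set $\Omega\subset\Rep(n)$. On it we have $\Ext(T,N)=0$. So the pairs $(N,g)$ with $N\in\Omega$ and $g\in\Hom(T,N)$ form a vector bundle over $\Omega$.

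Fix $N\in\Omega$ and $U\in Y^\circ(C^{-k}N)$. The map $\Hom(T,N)\to\Hom(T,N/C^kU)$ is surjective, since $\Ext(T,C^kU)=0$. By Lemma \ref{lem:far}, those $g$ for which $T\to N/C^kU$ is not injective have codimension greater than $m-2$. Now $U$ moves in a variety of dimension $m-2$. Hence the vector bundle has a dense invariant open subset $\Omega'$ on which $T\to N/C^kU$ is injective for all $U$.

Consider the affine space of block triangular representations with subrepresentation $T$ and with arbitrary quotient in $\Rep(n-x)$. Those which define a point of $\Omega'$ form an open subset. It is non-empty, because $\Omega'$ is invariant and $g$ is injective on it. So it meets the dense open set where the quotient is isomorphic to $M'$. Thus some extension of $M'$ by $T$ defines a point of $\Omega'$. This extension does not split, since $N$ is regular and $M'$ is not. We let $B$ be the set of all $\xi$ whose extension defines a point of $\Omega'$.
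\end{proof}

\begin{theorem}\label{thm:wild}
Let $Q$ be wild with at least three vertices. Then it has a rigid quiver Grassmannian whose pseudoeffective cone is not rational polyhedral.
\end{theorem}
\begin{proof}
By (P2) and Lemma \ref{lem:perp} we may assume that $Q$ has three vertices. We use the notation introduced above, and regard the objects of $\cW$ as representations of $Q$. Put
\[ M=\tilde M/(\tau P\otimes\Xi^*). \]
By \eqref{eq:tauP} we have $\Xi\cong\Ext(M',P)$. So
\[ 0\to P\otimes\Xi^*\to M\to M'\to0 \]
is the universal extension of $M'$ by $P$, and $\Ext(M,P)=0$. We also have $\Ext(M,M')=0$, since $M'$ is rigid and lies in $P^\perp$. Hence $M$ is rigid.

Shrink $B$ so that it is affine and the vector bundles of the family $(C^{-k}N_\xi)_{\xi\in B}$ are trivial. We obtain a family of good forms. Let $Y\to B$ be as in Proposition \ref{prop:criterion}. It is a smooth variety of dimension $(h-1)+(m-2)$.

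Let $(\xi,U)\in Y$. By Lemma \ref{lem:B} we have $C^kU\cap\tau P=0$. So $C^kU$ embeds into
\[ N_\xi/\tau P=M/(P\otimes\xi^\perp). \]
Let $\hat U\subset M$ be the preimage of its image. It sits in an exact sequence
\[ 0\to P\otimes\xi^\perp\to\hat U\to C^kU\to0 \]
and has dimension vector $e=e'+(h-1)p$. By Lemma \ref{lem:reflect} and (P1) the construction works in families. It therefore defines a morphism $Y\to\Gr_e(M)$.

This morphism is injective. Indeed, $M'$ and $C^kU$ lie in $P^\perp$. So the subspace $\Hom(P,\hat U)$ of $\Hom(P,M)=\Xi^*$ equals $\xi^\perp$, and $\hat U$ determines $\xi$. It then determines the image of $C^kU$ in $N_\xi/\tau P$. This image has only one lift to $N_\xi$, since $\Hom(C^kU,\tau P)=0$ by \eqref{eq:tauP}. So $\hat U$ determines $C^kU$, and hence $U$.

We have $\dv M=n-\Phi p+(h-1)p$. Moreover, $\euf{e',\Phi p}=0$, $\euf{p,f'}=0$ and $\euf{p,\Phi p}=-1$. Proposition \ref{prop:basic} gives
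\[ \dim\Gr_e(M)=\euf{e'+(h-1)p,\;f'-\Phi p}=\euf{e',f'}+(h-1)=(m-2)+(h-1). \]
Thus $Y\to\Gr_e(M)$ is an open immersion, and Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\begin{example}
For large quivers the failure of finite generation can be seen directly. Let $Q$ have a vertex $0$ and nine arms $0\to i\leftarrow i'$. Let $M$ have $\C^3$ at each vertex and the identity on each arrow. It is rigid because $Q$ is a tree. Take $e_0=e_{i'}=1$ and $e_i=2$.

Then $\Gr_e(M)$ parametrises points $z,z_1,\dots,z_9\in\PP^2$ together with, for each $i$, a line through $z$ and $z_i$. The general fibre of the projection to $(z_1,\dots,z_9)$ is the blow-up of the plane in these nine points. Its Picard group is generated by tautological bundles. So every effective class on a very general fibre is the restriction of an effective class on $\Gr_e(M)$. Such a fibre contains infinitely many $(-1)$-curves \cite{Nagata}. Hence $\Gr_e(M)$ is not a Mori dream space.
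\end{example}

We can now state the classification.

\begin{theorem}\label{thm:main}
For a connected acyclic quiver $Q$ the following are equivalent.
\begin{enumerate}
\item $Q$ is Dynkin, is extended Dynkin or has two vertices.
\item Every rigid quiver Grassmannian of $Q$ is of Fano type.
\item Every rigid quiver Grassmannian of $Q$ is a Mori dream space.
\item Every rigid quiver Grassmannian of $Q$ has a rational polyhedral pseudoeffective cone.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:tame} and Corollary \ref{cor:two} show that (1) implies (2). We recalled in Section 1 that (2) implies (3) and that (3) implies (4). By Theorem \ref{thm:wild}, (4) implies (1).
\end{proof}

\section{Further work}

The representation $M$ in Theorem \ref{thm:wild} is rigid, but it need not be indecomposable. We do not know whether an exceptional one can be found for every wild quiver with at least three vertices. By Corollary \ref{cor:two} it would have to be regular. Our results also leave open the cell decomposition conjecture of \cite{CEFR}. The count of jets in Proposition \ref{prop:lc} does not depend on the characteristic, so it is natural to ask whether the rigid quiver Grassmannians of tame quivers are globally $F$-regular in every positive characteristic.

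\end{document}
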